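\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Zp}{\mathbb{Z}^+}
\newcommand{\preq}{\preccurlyeq}

\begin{document}

\title{Closed subgroups of infinite-dimensional classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $V$ be a vector space of countably infinite dimension over a field $k$, and let $\Gamma$ be a classical group on $V$. Call two subgroups of $\Gamma$ equivalent if they generate the same group once finitely many elements are adjoined. We prove that for finite $k$ the closed subgroups form exactly four classes when $\Gamma=\GL(V)$, and exactly three when $\Gamma$ is symplectic, unitary, or orthogonal. In each case $\Gamma$ is finitely generated over a closed subgroup if and only if that subgroup is not locally compact. We also determine, for finite $k$, the Borel subgroups over which $\GL(V)$ is finitely generated. For every infinite $k$, the closed subgroups of $\GL(V)$ form at least $2^{\aleph_0}$ classes.
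\end{abstract}

\section{Introduction}

Let $k$ be a field, $V$ a $k$-vector space of countably infinite dimension, $E=\End_k(V)$, and $\Gamma$ either $\GL(V)$ or the isometry group of a nondegenerate form on $V$. For subgroups $G_1,G_2$ of $\Gamma$, write $G_1\approx G_2$ when $\langle G_1\cup U\rangle=\langle G_2\cup U\rangle$ for some finite $U\subseteq\Gamma$. Bergman and Shelah~\cite{BS} introduced this relation and proved that the closed subgroups of the symmetric group of a countably infinite set form four classes. In this paper we will prove the corresponding theorem for the general linear, symplectic, unitary, and orthogonal groups over every finite field.

For $\Gamma=\GL(V)$ there are again four classes (Theorem~\ref{four}), but they are not the same four. The two middle classes of Bergman and Shelah merge, and a new one appears, represented by the transvections with a given center. For an isometry group there are three classes, and they depend only on the topology of the subgroup: it is discrete, or locally compact and not discrete, or not locally compact (Theorem~\ref{three}). Our criterion for $G\approx\GL(V)$ holds over all countable fields (Theorem~\ref{top}). However, the number of classes of closed subgroups of $\GL(V)$ is finite only when $k$ is finite (Proposition~\ref{infinite}).

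The closest earlier linear result is due to Mesyan~\cite{M}, who defined the analogous relation for subrings of $E$ and found two classes among the closed subrings that contain all diagonal matrices. Versions for monoids are studied in~\cite{M2}, \cite{MMMP}, and~\cite{Ha}. Other generation properties of symmetric groups have been carried over to linear groups: see Macpherson~\cite{Mac} and Thomas~\cite{Th} for cofinality, and Tolstykh~\cite{To} for Bergman's bounded word length property. We know of no earlier classification of the closed subgroups of any of these groups under $\approx$.

The proofs have two ingredients. The first passes from groups to rings. Over any field, a subgroup of $\GL(V)$ that contains a certain fixed small group lies between the unit group of a unique subring of $E$ and its commutator subgroup (Theorem~\ref{sandwich}). The second is the tree method of Bergman and Shelah, which we combine with the fact that linearly independent operators can be made to take linearly independent values. Much of this works without closedness. For instance, an uncountable Borel subgroup of an isometry group, together with finitely many elements, generates a group containing any prescribed compact subgroup (Proposition~\ref{isomlower}). In the last section we will determine, for finite $k$, exactly which Borel subgroups are equivalent to $\GL(V)$.

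\section{Equivalence classes}

Fix a basis $e_1,e_2,\dots$ of $V$, and let $V_n$ be the span of $e_1,\dots,e_n$. The \emph{height} of $v\in V$ is the least $n\geq 0$ with $v\in V_n$. Endomorphisms and permutations act on the right, so $E$ is the ring of row-finite matrices. We write $D$ for the subring of diagonal matrices, $T$ for the subring of lower-triangular matrices (those preserving every $V_n$), and $F$ for the ideal of maps of finite rank. Subrings contain $1$, and $R^\times$ is the unit group of $R$. We identify $S=\Sym(\Zp)$ with the group of permutation matrices, and set $[g,h]=ghg^{-1}h^{-1}$.

Throughout, $\Gamma$ is either $\GL(V)$ or an \emph{isometry group}. The latter term means that $k$ is finite and that $\Gamma$ is the full group of isometries of an alternating, hermitian, or quadratic form on $V$ whose associated sesquilinear form $(\ ,\ )$ is nondegenerate. We take $(\ ,\ )$ linear in the first variable, with $(v,u)=\varepsilon\overline{(u,v)}$, where $\varepsilon=-1$ in the alternating case and $\varepsilon=1$ otherwise. A subspace is \emph{totally singular} if the form (including the quadratic form, if any) vanishes on it.

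We will use Witt's extension and cancellation theorems freely, as well as the fact that a basis of a totally singular subspace of a finite-dimensional nondegenerate space extends to a system of orthogonal hyperbolic pairs~\cite{Ta}. Every finite subset of $V$ lies in a finite-dimensional nondegenerate subspace $W$. As $k$ is finite, $W^\perp$ contains hyperbolic subspaces of arbitrarily large dimension. It therefore contains a copy $W^-$ of $W$ with the form negated, and $W\oplus W^-$ is hyperbolic. Iterating, we see that every nondegenerate space of countably infinite dimension has a hyperbolic basis.

For a subgroup $G\leq\Gamma$, the symbol $G_{(W)}$ will always denote the pointwise stabilizer of a \emph{finite-dimensional} subspace $W$. These subgroups form a neighborhood basis at $1$ for the function topology. If $k$ is countable, then they have countable index, and $\Gamma$ is a Polish group. In that case a set is called \emph{analytic} if it is a continuous image of a complete separable metric space. All Borel sets, and so all closed sets, are analytic.

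\begin{definition}
For $X,Y\subseteq\Gamma$, write $X\preq Y$ if $X$ lies in the subgroup generated by $Y$ and finitely many elements of $\Gamma$. Write $X\approx Y$ if $X\preq Y\preq X$, and $X\prec Y$ if $X\preq Y\not\preq X$. For $X,Y\subseteq E$, write $X\preq_r Y$ if $X$ lies in the subring generated by $Y$ and finitely many elements of $E$.
\end{definition}

Both $\preq$ and $\preq_r$ are preorders, and conjugate subsets of $\Gamma$ are equivalent. The following notions will separate the classes. For subrings, the first is the $\aleph_0$-fearing condition of~\cite{M}.

\begin{definition}
A set $X\subseteq E$ is \emph{bounded} if $vX$ spans a finite-dimensional space for each $v\in V$. It is \emph{$\sigma$-bounded} if it is a countable union of bounded sets, and \emph{almost finitary} if it meets only countably many additive cosets of $F$.
\end{definition}

\begin{lemma}\label{invariants}
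Each of the properties ``countable,'' ``almost finitary,'' and ``$\sigma$-bounded'' implies the next. If a subgroup $G\leq\Gamma$ has one of them, then so does every $X\preq G$. The group $S$ is not $\sigma$-bounded.
\end{lemma}

\begin{proof}
The maps with image in $V_n$ form a bounded set, so $F$ is $\sigma$-bounded. This gives the first claim. Each property passes to subsets and countable unions, and from $X,Y$ to $X+Y$ and $XY$. This gives the second. Finally, given bounded sets $X_1,X_2,\dots$, we can choose $w\in S$ with $e_{2n}w\notin e_{2n}X_n$ for every $n$.
\end{proof}

Partition $\Zp$ into consecutive intervals $I_n$ with $|I_n|=n$, and set $P=\prod_n\Sym(I_n)\leq S$. A permutation is \emph{local} if it preserves $\{1,\dots,n\}$ for infinitely many $n$. Let $\Lambda$ be the set of local permutations. We will need these known facts.
\begin{enumerate}
\item[(S1)] Every countable subset of $S$ lies in a $2$-generator subgroup \cite[Theorem 3.3]{Ga}.
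\item[(S2)] $S=\Lambda\Lambda$ \cite[Lemma 9]{BS}.
\item[(S3)] With $\preq$ taken inside $S$, we have $S\preq\Sym(\Sigma)$ for every infinite $\Sigma\subseteq\Zp$. If $J_1,J_2,\dots$ are disjoint and $|J_n|=n$, then every subgroup of $S$ with finite orbits is $\preq\prod_n\Alt(J_n)$ \cite[Theorems 11 and 13]{BS}.
\item[(S4)] Every element of $S$ is a commutator, and every element of $\Alt(n)$ is a commutator in $\Sym(n)$ \cite{Ore}.
\end{enumerate}

\begin{lemma}\label{rings}
{\rm(i)} Every countable subset of $E$ lies in a $2$-generator subring.\\
{\rm(ii)} If $X\subseteq E$ is $\sigma$-bounded, then $X\preq_r D$.\\
{\rm(iii)} If $k$ is finite, then $D\preq_r P$. If $k$ is countable, then $E\preq_r\Lambda$.
\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem 1]{M}, and (ii) follows from the argument of \cite[Proposition 12]{M}, which we recall. By (i), we may assume that $X$ is bounded, say $e_iX\subseteq V_{l_i}$ with $l_i\geq1$. Number the pairs $(i,j)$ with $j\leq l_i$ by a bijection $\nu$ onto $\Zp$. Define $e_ia=\sum_j e_{\nu(i,j)}$ and $e_{\nu(i,j)}b=e_j$. Then $X\subseteq aDb$.

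If $|k|=q$ is finite, let $a$ send $e_n$ to a member of $\{e_i:i\in I_{n+q}\}$, and let $b$ map this set onto $ke_n$. Then $D=aPb$. If $k$ is countable, let $e_na=e_{2n}$, and choose $b$ so that every vector equals $e_jb$ for infinitely many even $j$. Then $E=aSb$, and (S2) applies.
\end{proof}

\section{Subgroups arising from subrings}

In this section $k$ is arbitrary and $\Gamma=\GL(V)$. For $i\in\{1,2,3\}$, let $\Omega_i=\{3n-3+i:n\in\Zp\}$, define $p_i\in E$ by $e_np_i=e_{3n-3+i}$, and let $q_i=p_i^{\mathsf T}$ be its transpose. Then $p_iq_j=\delta_{ij}$, and the idempotents $\pi_i=q_ip_i\in D$ have sum $1$. Thus $x\mapsto(p_ixq_j)$ identifies $E$ with the ring of $3\times3$ matrices over $E$. The elementary and diagonal matrices for this identification are
$$\tau_{ij}(x)=1+q_ixp_j\quad(i\neq j),\qquad d_i(x)=1+q_i(x-1)p_i.$$
For a subring $R$, let $\EL(R)$ be the group generated by all $\tau_{ij}(x)$ with $x\in R$.

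Suppose that a subgroup $H$ contains the six elements $\tau_{ij}(1)$. The relations
$$\tau_{ij}(x)\tau_{ij}(y)=\tau_{ij}(x+y),\qquad[\tau_{ij}(x),\tau_{jl}(y)]=\tau_{il}(xy)\quad(i\neq l)$$
show that $R(H)=\{x\in E:\tau_{ij}(x)\in H\}$ is independent of $(i,j)$ and is a subring. In particular, for a subring $R$ and a subset $Y$ of $E$,
\begin{equation}\label{transfer}
R\preq_r Y\quad\text{implies}\quad\EL(R)\preq\tau_{12}(Y).
\end{equation}

Let $L$ be the set of $x\in E$ for which there is a $c\in\Zp$ with $V_nx\subseteq V_{cn}$ for all $n$. This is a $\sigma$-bounded subring containing $T$ and all $p_i$ and $q_i$. Our aim is to describe the subgroups containing $\EL(L)$. We start with the Bruhat decomposition.

\begin{lemma}\label{bruhat}
$\GL(V)=T^\times ST^\times$.
\end{lemma}

\begin{proof}
Given $g$, choose $y_n\in e_n+V_{n-1}$ so that the height $nw$ of $y_ng$ is as small as possible. If $mw=nw$ with $m<n$, then subtracting a multiple of $y_m$ from $y_n$ would lower this height. So $w$ is injective. Since the $y_ng$ span $V$ and have distinct heights, $w$ is also surjective. Define $t,t'\in T^\times$ by $e_nt=y_n$ and $e_{nw}t'=y_ng$. Then $tg=wt'$.
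\end{proof}

For $x\in E$, let $x^\infty$ act as $x$ does on each of the sequences $(e_{2^j(2n-1)})_{n\geq1}$, $j\geq0$. The next proof uses two standard devices: the Whitehead--Vaserstein identity from algebraic $K$-theory, and the infinite repetition trick (compare~\cite{Th} and~\cite{To}).

\begin{proposition}\label{units}
Let $R$ be a subring of $E$ containing $L$. Then $T^\times\subseteq\EL(R)=[R^\times,R^\times]$. If $R$ is closed under $x\mapsto x^\infty$, then $\EL(R)=R^\times$.
\end{proposition}

\begin{proof}
If $x\in\pi_iR(1-\pi_i)$ and $y\in(1-\pi_i)R\pi_i$, then $1+x$ and $1+y$ belong to $\EL(R)$, and
$$(1-x)(1+x-y)(1+y)=1+xy,\qquad(1+y)(1+x-y)(1-x)=1+yx.$$
Hence
\begin{equation}\label{vas}
1+xy\in\EL(R)\,(1+yx)\,\EL(R).
\end{equation}
Let $\GE(R)$ be generated by $\EL(R)$ and all $d_i(u)$ with $u\in R^\times$; it has $\EL(R)$ as a normal subgroup. Taking $x=q_iap_j$ and $y=q_jbp_i$ in (\ref{vas}) gives $d_i(1+ab)\equiv d_j(1+ba)$ modulo $\EL(R)$, for $i\neq j$ and $a,b\in R$ with $1+ab\in R^\times$. The case $b=1$ shows that the class $\bar u$ of $d_i(u)$ does not depend on $i$. So $\overline{1+ab}=\overline{1+ba}$. Moreover, $\GE(R)/\EL(R)$ is abelian, because $d_1(u)$ commutes with $d_2(u')$.

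Suppose that $u,u^\infty\in R^\times$. Define $a,b\in L$ by $e_na=e_{2n-1}$ and $e_nb=e_{2n}$. Then
$$u^\infty=\bigl(1+a^{\mathsf T}(u-1)a\bigr)\bigl(1+b^{\mathsf T}(u^\infty-1)b\bigr)$$
and $aa^{\mathsf T}=bb^{\mathsf T}=1$. Therefore $\overline{u^\infty}=\bar u\,\overline{u^\infty}$, and $\bar u=1$.

Let $t\in T^\times$. Each $\pi_it\pi_i$ is a unit of $\pi_iT\pi_i$, since its diagonal entries are nonzero. Block Gaussian elimination therefore reduces $t$ to $d_1(t_1)d_2(t_2)d_3(t_3)$, with $t_i\in T^\times$. The multipliers used lie in the sets $1+\pi_iT\pi_j\subseteq T^\times\cap\EL(R)$ ($i\neq j$), so the process stays inside $T^\times$. As $t_i^\infty\in T^\times$, we obtain $t\in\EL(R)$.

It now suffices to show that $R^\times=\GE(R)$, since $\EL(R)$ is perfect. By Lemma~\ref{bruhat}, we need only consider a permutation $w\in R^\times$. For an idempotent $\theta\in D$, the element $\tau_{ij}(\theta)\tau_{ji}(-\theta)\tau_{ij}(\theta)$ interchanges, up to sign, the $i$th and $j$th members of the triples $(e_{3n-2},e_{3n-1},e_{3n})$ selected by $\theta$. So $\EL(R)$ contains every permutation that preserves all these triples. Multiplying $w$ on the left by one of them, we may assume that $(3n-2)w$ exceeds $(3n-1)w$ and $(3n)w$ for all $n$.

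Then $\Omega_1w$ has at most $m$ elements in $[1,3m]$. Hence the $m$th element $\delta_m$ of $(\Omega_2\cup\Omega_3)\setminus\Omega_1w$ satisfies $m\leq\delta_m\leq3m$, and the map $f:e_m\mapsto e_{\delta_m}$ and its transpose lie in $L$. Put $g=w(1+q_1f)\in w\EL(R)$, and
$$a=p_1g(1-\pi_1)=p_1w(1-\pi_1+q_1f).$$
This $a$ sends the $e_n$ to distinct basis vectors with indices outside $\Omega_1$. So $aa^{\mathsf T}=1$, and the displayed formula shows that $a^{\mathsf T}\in(1-\pi_1)R$. The element $z=a^{\mathsf T}(1-p_1gq_1)p_1$ lies in $(1-\pi_1)R\pi_1$ and satisfies $p_1g(1+z)q_1=1$. Using this entry to clear the first block row and column, we reach an $h\in\EL(R)\,w\,\EL(R)$ with $h-1\in(1-\pi_1)R(1-\pi_1)$.

Finally, let $c\in L$ send $e_1,e_2,\dots$ in order to the basis vectors indexed by $\Omega_2\cup\Omega_3$. Apply (\ref{vas}) to $x=q_1c$ and $y=(h-1)c^{\mathsf T}p_1$. Here $1+yx=h$ and $1+xy=d_1(chc^{\mathsf T})$. Thus $h$, and with it $w$, lies in $\GE(R)$.
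\end{proof}

\begin{corollary}\label{upper}
$\GL(V)=\EL(E)$, and every countable subset of $\GL(V)$ lies in a finitely generated subgroup. Every $\sigma$-bounded subgroup $G$ satisfies $G\preq\tau_{12}(D)$.
\end{corollary}

\begin{proof}
The first sentence follows from Proposition~\ref{units}, Lemma~\ref{rings}(i), and (\ref{transfer}). The least subring $R$ that contains $L\cup G$ and is closed under $x\mapsto x^\infty$ is $\sigma$-bounded. So $G\subseteq R^\times=\EL(R)\preq\tau_{12}(D)$, by Lemma~\ref{rings}(ii) and (\ref{transfer}).
\end{proof}

Thus, in checking $X\preq Y$ in $\GL(V)$, we may adjoin countably many elements.

\begin{theorem}\label{sandwich}
Let $H$ be any subgroup of $\GL(V)$ containing $\EL(L)$. Then there is a unique subring $R\supseteq L$ with
$$[R^\times,R^\times]\leq H\leq R^\times.$$
It equals $R(H)$, and it is the subring generated by $H$.
\end{theorem}

\begin{proof}
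Let $R=R(H)$. By Proposition~\ref{units}, $H$ contains $[R^\times,R^\times]$ and $T^\times$. To prove that $H\subseteq R$, it is enough, by Lemma~\ref{bruhat}, to consider a permutation $w\in H$.

Fix $i\neq j$, and put $A=\Omega_jw^{-1}$. Going through $a\in A$ in increasing order, choose distinct numbers $a'\in\Omega_i\cap[1,6a]$ with $a'w^{-1}>a$. This is possible, since there are $2a$ candidates and at most $(a-1)+a$ are excluded. Let $x$ send $e_{a'w^{-1}}$ to $e_a$, and let $f$ send $e_a$ to $e_{a'}$, for $a\in A$; let both vanish on the remaining basis vectors. Then $1+x\in T^\times\subseteq H$ and $f\in L$. The map $y=w^{-1}xw$ sends $e_{a'}$ to $e_{aw}$ and lies in $\pi_iE\pi_j$. Hence $\tau_{ij}(p_iyq_j)=1+y\in H$, so $y=q_i(p_iyq_j)p_j\in R$. It follows that $w\pi_j=fy\in R$. Summing over $j$ gives $w\in R$.

For any subring $R'\supseteq L$, the sets $q_iR'p_j$ $(i\neq j)$ generate $R'$. So $\EL(R')\leq H\leq R'^\times$ forces $R'$ to be the subring generated by $H$. This proves the remaining assertions.
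\end{proof}

\section{Trees of automorphisms}

We return to an arbitrary $\Gamma$. Following the idea of \cite[Lemma 10]{BS}, we will encode permutations in the branches of a tree of group elements, and decode them by conjugation.

\begin{definition}
A sequence $v_1,v_2,\dots$ in $V$ is \emph{admissible} if it is linearly independent and, when $\Gamma$ is an isometry group, also has the following properties: it spans a totally singular subspace, and $V$ is an orthogonal direct sum of finite-dimensional subspaces such that each $v_i$ lies in one of them.
\end{definition}

\begin{lemma}\label{kernel}
Let $\mathcal I$ be a family of sets closed under subsets and countable unions, and let $X\notin\mathcal I$ be analytic. Then there are a nonempty complete separable metric space $Z$ and a continuous $f:Z\to X$ such that $f(O)\notin\mathcal I$ for all nonempty open $O\subseteq Z$.
\end{lemma}

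\begin{proof}
Start with any continuous surjection onto $X$ from such a space, and delete from its domain all members of a countable base whose images lie in $\mathcal I$.
\end{proof}

The first assertion of the next lemma is a case of a result of Amitsur~\cite{Am}.

\begin{lemma}\label{amitsur}
Suppose that $k$ is finite, that $g_1,\dots,g_r\in\Gamma$ are linearly independent modulo $F$, and that $W\subseteq V$ is a finite-dimensional subspace. Then $vg_1,\dots,vg_r$ are linearly independent modulo $W$ for some $v\in V$. For an isometry group we may also require that $v$ and the $vg_j$ lie in $W^\perp$, and that the $vg_j$ span a totally singular subspace.
\end{lemma}

\begin{proof}
The preimages of $W$ under the nontrivial linear combinations of the $g_j$ are finitely many subspaces of infinite codimension. A group is never a finite union of subgroups of infinite index~\cite{Ne}. Adding one basis vector at a time, we can therefore build an infinite-dimensional subspace $A$ that meets each of these preimages in $0$. Every nonzero $v\in A$ has the first property. The further requirements amount to finitely many homogeneous linear and quadratic equations over the prime field. By Chevalley's theorem, they have a nonzero solution in $A$.
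\end{proof}

\begin{lemma}\label{smalltree}
Suppose that $k$ is finite and that $X\subseteq\Gamma$ is analytic and not almost finitary. Then there are an admissible sequence $(v_i)$ and an $s\in\Gamma$ with the following property: for each permutation $w\in d_2(P)$, some $g\in X$ satisfies $v_igsg^{-1}=v_{iw}$ for all $i$.
\end{lemma}

\begin{proof}
Partition $\Zp$ into nonempty finite sets $J_n$ preserved by $d_2(P)$. Let $Q_n=\prod_{l\leq n}\Sym(J_l)$, and write $\sigma^-\in Q_{n-1}$ for the restriction of $\sigma\in Q_n$. Take $f:Z\to X$ from Lemma~\ref{kernel}, for the family of almost finitary sets. Since $k$ is finite, each $f(O)$ spans an infinite-dimensional space modulo $F$. We construct nonempty open sets $O_\sigma$ and finite-dimensional subspaces $W_n$, starting from $O_\emptyset=Z$ and $W_0=0$.

At stage $n$, choose points $\zeta_\sigma\in O_{\sigma^-}$ $(\sigma\in Q_n)$ whose images $g_\sigma=f(\zeta_\sigma)$ are linearly independent modulo $F$. Apply Lemma~\ref{amitsur} to these elements once for each $i\in J_n$, obtaining $v_i$. Each time, take for $W$ the span of $W_{n-1}$, the spaces $W_{n-1}g_\sigma$, and the vectors $v_jg_\sigma$ already produced at this stage. Then each of the two families
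$$(v_ig_\sigma:i\in J_n,\ \sigma\in Q_n)\qquad\text{and}\qquad(v_i:i\in J_n)$$
is linearly independent modulo $W_{n-1}$. For an isometry group, each also spans a totally singular subspace of $W_{n-1}^\perp$. Let $W_n$ contain both families and $W_{n-1}+V_n$, and take it nondegenerate if there is a form. Let $O_\sigma$ be a neighborhood of $\zeta_\sigma$, of diameter at most $1/n$ and with closure in $O_{\sigma^-}$, on which $v_if(\zeta)=v_ig_\sigma$ for all $i\in J_n$.

The sequence $(v_i)$ is admissible, the orthogonal summands being $W_n\cap W_{n-1}^\perp$. The rule $v_ig_\sigma\mapsto v_{i\sigma}g_\sigma$ $(n\geq1,\ i\in J_n,\ \sigma\in Q_n)$ permutes a linearly independent family, and extends to some $s\in\Gamma$. (For an isometry group, apply Witt's theorem in each summand.) Given $w$, the sets $O_\sigma$ belonging to its restrictions have a common point $\zeta$, and $g=f(\zeta)$ is as required.
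\end{proof}

\begin{lemma}\label{bigtree}
Suppose that $k$ is countable, that $G\leq\Gamma$ is closed, and that no $G_{(W)}$ is bounded. Then there is an admissible sequence $(v_i)$ for which the following holds.\\[2pt]
{\rm(i)} If $\Gamma=\GL(V)$, then there is an $s\in\Gamma$ such that for each $w\in\Lambda$, some $g\in G$ satisfies $v_igsg^{-1}=v_{iw}$ for all $i$.\\[2pt]
{\rm(ii)} If $\Gamma$ is an isometry group, then $V$ has an orthogonal decomposition into finite-dimensional summands with this property: for each $w\in\Lambda$ there are $g\in G$ and vectors $y_i$ spanning a totally singular subspace, such that $(v_jg,y_i)=\delta_{ij}$ for all $i,j$, and each $y_i$ lies in a common summand with $y_{iw}$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sym(n)$, let $m(\sigma)$ be the largest $m<n$ (possibly $0$) such that $\sigma$ preserves $\{1,\dots,m\}$, and let $\sigma^-$ be the restriction to that set. We construct vectors $v_n$, elements $g_\sigma\in G$, and finite-dimensional subspaces $W_n$, nondegenerate if there is a form. Start from $W_0=0$ and $g_\emptyset=1$.

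At stage $n$, choose $v_n$ so that its orbit under $G_{(W_{n-1})}$ spans an infinite-dimensional space. In particular, $v_n\notin W_{n-1}$. If there is a form, then $W_{n-1}^\perp$ is spanned by singular vectors, and we take $v_n$ to be one of these. Now treat the $\sigma\in\Sym(n)$ one at a time. With $m=m(\sigma)$, put
$$g_\sigma=h_nh_{n-1}\cdots h_{m+1}g_{\sigma^-},\qquad h_i\in G_{(W_{i-1})},$$
choosing the $h_i$ in the order of increasing $i$. As $v_i\in W_i$ for $i<n$, we have $v_ig_\sigma=v_ih_i\cdots h_{m+1}g_{\sigma^-}$. So $h_i$ can be chosen to put this vector outside any given finite-dimensional space. In this way we make the family
\begin{equation}\label{nodes}
(v_ig_\sigma:\sigma\in\Sym(n),\ m(\sigma)<i\leq n)
\end{equation}
linearly independent modulo $W_{n-1}$.

If there is a form, we also choose, for each $\sigma$, vectors $y_{\sigma,i}$ spanning a totally singular subspace of $W_{n-1}^\perp$, with $(v_jg_\sigma,y_{\sigma,i})=\delta_{ij}$ for $m(\sigma)<i,j\leq n$. To find them, first solve these equations in $W_{n-1}^\perp$, using the independence just arranged. Enclose $W_{n-1}$, the $v_jg_\sigma$, and the solutions in a finite-dimensional nondegenerate $W$. Then add to each solution its copy in $W^-\subseteq W^\perp$.

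To end the stage, let $W_n$ contain $W_{n-1}+V_n+kv_n$ and, for all $\sigma\in\Sym(n)$, the space $V_ng_\sigma^{-1}$, the vectors $v_ig_\sigma$ $(i\leq n)$, and the vectors $y_{\sigma,i}$ and $y_{\sigma,i}g_\sigma^{-1}$ when these are defined. The sequence $(v_i)$ is admissible, with summands $W_n\cap W_{n-1}^\perp$.

Let $w\in\Lambda$, and let $\sigma_r\in\Sym(n_r)$ be its restrictions to the successive initial segments that it preserves. Then $\sigma_{r+1}^-=\sigma_r$, so $g_{\sigma_{r+1}}$ agrees with $g_{\sigma_r}$ on $W_{n_r}$. The $g_{\sigma_r}$ thus converge to an injective map $g$ that agrees with $g_{\sigma_r}$ on $W_{n_r}$ for all $r$. Since $W_{n_r}g\supseteq V_{n_r}$, we have $g\in\Gamma$, and hence $g\in G$.

For (i), note that the union of the families (\ref{nodes}) is linearly independent. Take any $s\in\GL(V)$ that sends each of its members $v_ig_\sigma$ to $v_{i\sigma}g_\sigma$.

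For (ii), set $y_i=y_{\sigma_r,i}$ when $n_{r-1}<i\leq n_r$, where $n_0=0$. Only the equation $(v_jg,y_i)=0$ for $j$ outside this interval needs checking. If $j\leq n_{r-1}$, then $v_jg\in W_{n_{r-1}}$, which is orthogonal to $y_i$. If $j>n_r$, then $y_ig^{-1}=y_ig_{\sigma_r}^{-1}\in W_{n_r}$, which is orthogonal to $v_j$.
\end{proof}

\section{General linear groups}

In this section $\Gamma=\GL(V)$. The elements $gsg^{-1}$ found above are under control only on a subspace. The next lemma disposes of their behavior elsewhere.

\begin{lemma}\label{extract}
Let $(v_i)$ be linearly independent, $X\subseteq\GL(V)$, and $Y\subseteq S$. Suppose that for each $w'\in d_2(Y)$, some $h\in X$ satisfies $v_ih=v_{iw'}$ for all $i$. Then $\tau_{12}(Y)\preq X$.
\end{lemma}

\begin{proof}
After conjugating $X$, we may assume that $v_i=e_i$ for $i\in\Omega_1\cup\Omega_2$. Let $H$ be generated by $X$ and the $\tau_{ij}(1)$. Let $w\in Y$, and let $h$ correspond to $d_2(w)$. Then $p_1h=p_1$ and $p_2h=wp_2$, so
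$$h\tau_{21}(1)h^{-1}=1+hq_2p_1=\tau_{21}(w)\,\tau_{31}(p_3hq_2).$$
The commutator of $\tau_{32}(1)$ with this element is $\tau_{31}(w)$. Hence $w\in R(H)$.
\end{proof}

\begin{theorem}\label{top}
Suppose that $k$ is countable, and let $G$ be a closed subgroup of $\GL(V)$. If some $G_{(W)}$ is bounded, then $G\preq\tau_{12}(D)\prec\GL(V)$. Otherwise $G\approx\GL(V)$.
\end{theorem}

\begin{proof}
In the first case $G$ is $\sigma$-bounded, so Corollary~\ref{upper} and Lemma~\ref{invariants} apply. In the second, Lemmas~\ref{bigtree} and~\ref{extract} give $\tau_{12}(\Lambda)\preq G$, because $d_2(\Lambda)\subseteq\Lambda$. Also, $\GL(V)=\EL(E)\preq\tau_{12}(\Lambda)$, by Lemma~\ref{rings}(iii) and (\ref{transfer}).
\end{proof}

\begin{proposition}\label{middle}
Suppose that $k$ is finite and that $X\subseteq\GL(V)$ is analytic and not almost finitary. Then every $\sigma$-bounded subgroup is $\preq X$.
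\end{proposition}

\begin{proof}
By Lemmas~\ref{smalltree} and~\ref{extract}, $\tau_{12}(P)\preq X$. By Lemma~\ref{rings}(iii) and (\ref{transfer}), $\tau_{12}(D)\preq\tau_{12}(P)$. Now use Corollary~\ref{upper}.
\end{proof}

Let $V'$ be the span of $e_2,e_3,\dots$. For a linear functional $\varphi$ on $V'$, let $c_\varphi$ fix $e_1$ and send $v\in V'$ to $v+\varphi(v)e_1$. These transvections form a closed, uncountable, almost finitary group $C$, which we identify with the dual of $V'$.

\begin{proposition}\label{column}
Suppose that $k$ is finite. If an analytic subgroup $G\leq\GL(V)$ is uncountable and almost finitary, then $G\approx C$.
\end{proposition}

\begin{proof}
The subgroups $G_n=\{g\in G:V(g-1)\subseteq V_n\}$ have union $G\cap(1+F)$, which has countable index in $G$. Multiplying $g\in G_n$ by an element of the finite group $\GL(V_n)$, extended by fixing the other basis vectors, we obtain $1+x$ with $Vx\subseteq V_n$ and $V_nx=0$. This is a product of elements of the conjugates of $C$ by $1,(1\ 2),\dots,(1\ n)$. Hence $G\preq C$.

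Conversely, some $G_n$ is uncountable. It preserves the finite set $V_{n+1}$, so its subgroup fixing $V_{n+1}$ pointwise is uncountable and analytic. For $i\leq n$, let $y_i$ send $e_i$ to $e_{n+1}$ and the other basis vectors to $0$. For $1+x$ in that subgroup we have $[1+x,1+y_i]=1+xy_i$. The maps $xy_1,\dots,xy_n$ determine $x$, so for some $i$ there are uncountably many such commutators. Conjugating them by $(1\ \ n+1)$ gives an uncountable analytic set $\Phi\subseteq C$ with $\Phi\preq G$.

Take $f:Z\to\Phi$ from Lemma~\ref{kernel}, for the family of countable sets. We build open sets $O_\sigma$ $(\sigma\in k^n)$ as in Lemma~\ref{smalltree}. At stage $n$, choose $\zeta_\sigma\in O_{\sigma^-}$ so that the functionals $f(\zeta_\sigma)$ are linearly independent. Choose $v_n\in V'$ at which each $f(\zeta_\sigma)$ takes the last coordinate of $\sigma$ as its value. Let $O_\sigma$ be a neighborhood of $\zeta_\sigma$ on which this persists, of diameter at most $1/n$ and with closure in $O_{\sigma^-}$. It follows that $\varphi\mapsto(\varphi(v_n))_n$ maps $\Phi$ onto $k^{\Zp}$.

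Define $a\in\End(V')$ by $e_{n+1}a=v_n$. Then every functional on $V'$ has the form $\psi(v)=\varphi(va)$ with $\varphi\in\Phi$. By Theorem~\ref{sandwich}, $\End(V')$ is generated as a ring by its units, so $a$ is a finite sum of units $r_j$. Extend each $r_j$ by fixing $e_1$. Then $c_\psi=\prod_jr_jc_\varphi r_j^{-1}$, and so $C\preq\Phi$.
\end{proof}

We can now give the classification. Write $[V,G]$ for the span of all $v(g-1)$ with $v\in V$ and $g\in G$.

\begin{theorem}\label{four}
Suppose that $k$ is finite. Then $\{1\}\prec C\prec P\prec\GL(V)$, and each closed subgroup $G$ of $\GL(V)$ satisfies exactly one of the following:
\begin{enumerate}
\item[$(1)$] some $G_{(W)}$ is trivial, and $G\approx\{1\}$;
\item[$(2)$] no $G_{(W)}$ is trivial, some $[V,G_{(W)}]$ is finite-dimensional, and $G\approx C$;
\item[$(3)$] every $[V,G_{(W)}]$ is infinite-dimensional, some $G_{(W)}$ has only finite orbits on $V$, and $G\approx P$;
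\item[$(4)$] every $G_{(W)}$ has an infinite orbit on $V$, and $G\approx\GL(V)$.
\end{enumerate}
Moreover, every $\sigma$-bounded analytic subgroup is equivalent to $\{1\}$, $C$, or $P$.
\end{theorem}

\begin{proof}
The group $P$ is closed and bounded, and it is not almost finitary. So Proposition~\ref{middle} gives $C\preq P$, and Lemma~\ref{invariants} shows that the inequalities are strict. A $\sigma$-bounded analytic subgroup is $\approx\{1\}$ if it is countable (Corollary~\ref{upper}), is $\approx C$ if it is uncountable and almost finitary (Proposition~\ref{column}), and is $\approx P$ otherwise (Proposition~\ref{middle}, used in both directions).

Let $G$ be closed. By Baire's theorem, $G$ is countable exactly when some $G_{(W)}$ is trivial. If $G$ is almost finitary, then it is covered by countably many cosets of the closed subgroups $G_n$ from the previous proof. One of these subgroups is then open, so some $[V,G_{(W)}]$ is finite-dimensional. The converse holds because $G_{(W)}$ has countable index. Finally, over a finite field a group is bounded exactly when its orbits are finite. Hence the first three cases follow from the previous paragraph, and the fourth from Theorem~\ref{top}.
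\end{proof}

A closed subgroup is compact exactly when its orbits on $V$ are finite. Thus, case (4) is the case where $G$ is not locally compact. We also note that the group of permutations preserving each pair $\{2n-1,2n\}$ falls under (3), although in $S$ it lies strictly below $P$~\cite{BS}.

\section{Isometry groups}

In this section $\Gamma$ is an isometry group, so $k$ is finite. Fix a hyperbolic basis $u_1,u_1',u_2,u_2',\dots$, with $(u_n,u_n')=1$. Let $B\subseteq E$ be the ring of matrices that are both row-finite and column-finite. For $x\in B^\times$, let $\hat x\in\Gamma$ act on the $u_n$ by $x$, and on the $u_n'$ by the inverse of the conjugate transpose of $x$. This embeds $B^\times$ in $\Gamma$, and $\hat S$ permutes the hyperbolic pairs.

We first reduce to permutations. Part (i) below is in the spirit of Thomas's comparison of these groups with $S$ in~\cite{Th}.

\begin{lemma}\label{blocks}
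{\rm(i)} $\Gamma\preq\hat S$, and every countable subset of $\Gamma$ lies in a finitely generated subgroup.\\
{\rm(ii)} If $X\subseteq\Gamma$ and $X\cup X^{-1}$ is bounded, then $X\preq\hat Y_1\cup\dots\cup\hat Y_8$ for some subgroups $Y_i\leq S$ with finite orbits.
\end{lemma}

\begin{proof}
For finite $J\subseteq\Zp$, let $\Gamma(J)$ be the isometry group of the span of the pairs indexed by $J$. By a \emph{block group} we mean a subgroup $\prod_j\Gamma(J_j)$ of $\Gamma$, where the $J_j$ are disjoint finite sets whose union has infinite complement.

Let $M_n$ be the span of the first $n$ pairs. Given $g\in\Gamma$, choose $0=n_0<n_1<\cdots$ with $M_{n_j}g^{\pm1}\subseteq M_{n_{j+1}}$. Then $M_{n_{2j}}\subseteq M_{n_{2j+1}}g\subseteq M_{n_{2j+2}}$. By Witt's theorems, an element of $\Gamma((n_{2j},n_{2j+2}])$ carries the middle space onto $M_{n_{2j+1}}$. These elements combine to give an $h$ that preserves every $M_{n_{2j}}$, and for which $gh$ preserves every $M_{n_{2j+1}}$. Separating alternate blocks of $gh$ and of $h^{-1}$, we write $g$ as a product of elements of four block groups. In the situation of (ii), one sequence $(n_j)$, and hence the same four groups, will serve for all $g\in X$.

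Fix a block group $\prod_j\Gamma(J_j)$, and put $J_j^0=J_j$. Outside $\bigcup_jJ_j$, choose disjoint copies $J_j^i$ $(i\geq1)$ and $J_j^{\gamma,i}$ $(\gamma\in\Gamma(J_j),\ i\geq0)$ of each $J_j$, leaving infinitely many indices unused. Let $s\in\Gamma$ act trivially on each block $J_j^i$ and as $\gamma$ on each block $J_j^{\gamma,i}$. On the unused indices, let it be a sum of infinitely many copies of every element of every $\Gamma(\{1,\dots,m\})$. Up to conjugation by $\hat S$, the element $s$ is then independent of the block group.

Let $g=(\gamma_j)_j$ be in the block group. For $\delta\in\{0,1\}$, let $\rho_\delta\in S$ interchange $J_j^{i+\delta}$ with $J_j^{\gamma_j,i}$ for all $j$ and all $i\geq0$. The elements $\hat\rho_0s\hat\rho_0$ and $\hat\rho_1s\hat\rho_1$ agree on all blocks except the $J_j$, where they act as $\gamma_j$ and $1$, respectively. So
$$g=(\hat\rho_0s\hat\rho_0)(\hat\rho_1s\hat\rho_1)^{-1}.$$
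This and (S1) prove (i). For fixed $\delta$ and varying $g$, the $\rho_\delta$ preserve the finite sets $J_j^{i+\delta}\cup\bigcup_\gamma J_j^{\gamma,i}$ and fix all other points. This proves (ii).
\end{proof}

\begin{lemma}\label{roots}
We have $\Gamma\preq\widehat{\tau_{12}(\Lambda)}$, and every $\sigma$-bounded subgroup of $\Gamma$ is $\preq\widehat{\tau_{12}(P)}$.
\end{lemma}

\begin{proof}
Let $Y$ be $\Lambda$ or $P$, and let $H\leq B^\times$ be generated by $\tau_{12}(Y)$ and the $\tau_{ij}(1)$. Then $R(H)$ contains the group $YY$, which is $S$ or $P$. For $w$ in this group and $j\in\{2,3\}$, Whitehead's lemma expresses $d_1(w)d_j(w^{-1})$ as a product of elementary matrices with entries $\pm1$ and $\pm w^{\pm1}$. So for $w,w'\in YY$, the group $H$ contains
$$[d_1(w)d_2(w^{-1}),\,d_1(w')d_3(w'^{-1})]=d_1([w,w']).$$
By (S4), $H$ contains $\Sym(\Omega_1)$ if $Y=\Lambda$, and $d_1(\prod_n\Alt(I_n))$ if $Y=P$. Now apply (S3) and Lemma~\ref{blocks}. For the second assertion, note that a group which is a union of bounded sets $X_n$ is also the union of the sets $X_m\cap X_n^{-1}$.
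\end{proof}

To produce the elements in this lemma we use infinite products of Eichler--Siegel transformations. Call a sequence in $V$ \emph{null} if each vector of $V$ is orthogonal to all but finitely many of its terms. Admissible sequences are null. If null sequences $a=(a_n)$ and $b=(b_n)$ together span a totally singular subspace, define
$$v\,\eta(a,b)=v+\sum_n\bigl((v,a_n)b_n-\varepsilon(v,b_n)a_n\bigr).$$
Direct computation shows that $\eta(a,b)\in\Gamma$, and that
\begin{equation}\label{eta}
h^{-1}\eta(a,b)h=\eta(ah,bh),\qquad\eta(a,b)\,\eta(a,c)=\eta(a,b+c),
\end{equation}
for $h\in\Gamma$ and for null $a,b,c$ that together span a totally singular subspace. For $w\in S$, write $b^w=(b_{nw})_n$.

Suppose that $a$ and $b$ are disjoint subsequences of an admissible sequence, and that they omit infinitely many of its terms. Extend the admissible sequence to a system of hyperbolic pairs inside each summand. The pairs containing terms of $a$ or $b$ span an orthogonal summand of $V$ whose complement is infinite-dimensional, and so has a hyperbolic basis. Hence an isometry sends each $a_n$ to $u'_{3n-2}$ and each $b_n$ to $u_{3n-1}$. For these particular sequences, $\eta(a,b^w)=\widehat{\tau_{12}(w)}$. Therefore
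\begin{equation}\label{standard}
\{\eta(a,b^w):w\in Y\}\approx\widehat{\tau_{12}(Y)}\qquad\text{for every }Y\subseteq S.
\end{equation}

\begin{proposition}\label{isomlower}
If $X\subseteq\Gamma$ is analytic and uncountable, then every $\sigma$-bounded subgroup of $\Gamma$ is $\preq X$.
\end{proposition}

\begin{proof}
An isometry $g$ with $V(g-1)\subseteq M_n$ preserves $M_n$ and $M_n^\perp$, and so fixes $M_n^\perp$ pointwise. Thus $\Gamma\cap(1+F)$ is countable, and $X$ is not almost finitary. Take $(v_i)$ and $s$ from Lemma~\ref{smalltree}, and put $a_n=v_{3n-2}$ and $b_n=v_{3n-1}$. For each $w\in P$, some $h\in\langle X\cup\{s\}\rangle$ satisfies $ah=a$ and $bh=b^w$, whence $h^{-1}\eta(a,b)h=\eta(a,b^w)$. The result follows from (\ref{standard}) and Lemma~\ref{roots}.
\end{proof}

\begin{theorem}\label{three}
Let $\Gamma$ be the symplectic, unitary, or orthogonal group of a nondegenerate space of countably infinite dimension over a finite field. Then $\{1\}\prec\hat P\prec\Gamma$, and each closed subgroup $G$ of $\Gamma$ satisfies exactly one of the following:
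\begin{enumerate}
\item[$(1)$] $G$ is discrete, and $G\approx\{1\}$;
\item[$(2)$] $G$ is locally compact but not discrete, and $G\approx\hat P$;
\item[$(3)$] $G$ is not locally compact, and $G\approx\Gamma$.
\end{enumerate}
Moreover, every $\sigma$-bounded analytic subgroup is equivalent to $\{1\}$ or $\hat P$.
\end{theorem}

\begin{proof}
The strict inequalities come from Lemma~\ref{invariants}, whose last assertion holds equally for $\hat S$. The final claim follows from Lemma~\ref{blocks}(i) and Proposition~\ref{isomlower}. This covers (1) and (2), since a closed subgroup is countable exactly when it is discrete, and is $\sigma$-bounded if it is locally compact.

Suppose that $G$ is not locally compact. Then no $G_{(W)}$ is bounded. Take $(v_i)$ and the decomposition of $V$ from Lemma~\ref{bigtree}(ii), and put
$$a_n=v_{4n-3},\qquad b_n=v_{4n-2},\qquad c_n=v_{4n-1},\qquad c'_n=v_{4n}.$$
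The group $K$ of isometries preserving every summand is bounded. By Proposition~\ref{isomlower}, the group $H$ generated by $G$, $K$, $\eta(a,c)$, and $r=\eta(c',b)$ satisfies $H\preq G$. In view of (\ref{standard}) and Lemma~\ref{roots}, it remains to show that $\eta(a,b^w)\in H$ for each $w\in\Lambda$.

The involution that interchanges $4n-1$ with $4(nw)$ for every $n$ is local. Let $g$ and $(y_i)$ correspond to it under Lemma~\ref{bigtree}(ii). The $y_i$ are linearly independent and each lies in a summand, so they form a null sequence. The element $s=\eta((y_{4n-1})_n,(y_{4(nw)})_n)$ belongs to $K$, and so $h=gsg^{-1}\in H$. Since $(v_jg,y_i)=\delta_{ij}$, we have
$$ah=a,\qquad bh=b,\qquad c_nh=c_n+y_{4(nw)}g^{-1}.$$
Thus $a$, $b$, and $ch$ together span a totally singular subspace, and $(c_nh,c'_m)=\varepsilon\delta_{m,nw}$. Consequently $ar=a$ and $chr=ch+\varepsilon b^w$. By (\ref{eta}), $H$ contains $\eta(a,ch)$, and also
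$$r^{-1}\eta(a,ch)\,r=\eta(a,ch)\,\eta(a,b^w)^{\varepsilon}.$$
Hence $\eta(a,b^w)\in H$.
\end{proof}

\section{Borel subgroups and infinite fields}

We conclude by examining the two hypotheses of Theorem~\ref{four}, so again $\Gamma=\GL(V)$. First we keep $k$ finite and drop closedness.

\begin{definition}
A set $X\subseteq E$ is \emph{wide} if there are $x_1,x_2,\ldots\in X$ and an infinite-dimensional subspace $A\subseteq V$ such that, for each nonzero $a\in A$, the sequence $(ax_m)_m$ takes no value infinitely often. Otherwise $X$ is \emph{narrow}.
\end{definition}

\begin{theorem}\label{borel}
Suppose that $k$ is finite. For an analytic subgroup $G\leq\GL(V)$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $G\approx\GL(V)$;
\item[$(2)$] $E\preq_r G$;
\item[$(3)$] $G$ is not a countable union of narrow sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\GL(V)$ generates the ring $E$, (1) implies (2).

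To see that (2) implies (3), we first check that sums and products of narrow sets $X,Y$ are narrow. Suppose that $A$ and $(x_m+y_m)$ witness that $X+Y$ is wide, or that $A$ and $(x_my_m)$ witness that $XY$ is wide. Passing to a subsequence, we may assume that for every $a\in A$ the sequence $(ax_m)$ either takes no value infinitely often, or is eventually constant, with value $ax$. The $a$ of the second kind form a subspace $N$, on which $x$ is linear. If $N$ is finite-dimensional, then a complement of $N$ in $A$ shows that $X$ is wide. Otherwise $Y$ is wide. This is witnessed by $N$ for a sum, and by $Nx$ for a product, where $x$ is necessarily injective.

So if (2) held and (3) failed, then $E$ would be a countable union of narrow sets. By Baire's theorem, one of them would be dense in a nonempty open set. For some $n$ and every $m$, it would then contain an $x_m$ with $e_ix_m=e_{i+m}$ for $n<i\leq n+m$. Such a set is wide, a contradiction.

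Now assume (3). By Lemma~\ref{kernel}, there is a continuous $f:Z\to G$ with $f(O)$ wide for all nonempty open $O$. Let $O_1=Z,O_2,\dots$ be a base of nonempty open sets, and let $(a_{j,i})_{i\geq1}$ be a basis of a subspace witnessing that $f(O_j)$ is wide. The set
$$Y=\{y\in E:e_iy\in\{0,a_{1,i},\dots,a_{i,i}\}\text{ for all }i\}$$
is bounded. Bounded sets are narrow, so $G$ is not $\sigma$-bounded, and hence not almost finitary. By Proposition~\ref{middle}, the group $H$ generated by $G$, $\EL(L)$, and $\tau_{12}(Y)$ satisfies $H\preq G$. By Theorem~\ref{sandwich}, $R(H)$ contains $G$, $T$, and $Y$. We will show that $E=(YG+YG)T$, which gives $H=\EL(E)=\GL(V)$.

Let $x\in E$, and put $n_0=0$ and $j_1=j_2=1$. At step $r\geq1$, choose $n_r>\max(n_{r-1},j_{r+1})$. Choose $m_r$ so that $V_{m_r}$ contains $V_{n_r}x$ and the vectors $z_i$ $(i\leq n_{r-1})$ of the earlier steps. Since $k$ is finite, there is a $\zeta\in O_{j_r}$ for which the vectors
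$$z_i=a_{j_r,i}f(\zeta)\qquad(n_{r-1}<i\leq n_r)$$
are linearly independent modulo $V_{m_r}$. Let $O_{j_{r+2}}$ be a neighborhood of $\zeta$ on which these equations persist, of diameter at most $1/r$ and with closure in $O_{j_r}$.

The odd steps and the even steps each determine a point of $Z$; let $g,g'\in G$ be the images of these points. Let $y$ send $e_i$ to $a_{j_r,i}$ if $n_{r-1}<i\leq n_r$ with $r$ odd, and to $0$ otherwise. Define $y'$ likewise for even $r$. As $j_r\leq i$ in each case, $y,y'\in Y$. Also, $e_i(yg+y'g')=z_i$ for all $i$. The $z_i$ are linearly independent, and by the choice of the $m_r$, the linear map $z_i\mapsto e_ix$ on their span does not increase heights. It therefore extends to some $t\in T$: take a basis of the span with distinct heights, complete it by the $e_n$ of the missing heights, and send these to $0$. Then $x=(yg+y'g')t$.
\end{proof}

Borel subgroups do give further classes. The set $G$ of all $g\in\GL(V)$ for which $\dim((V_ng+V_n)/V_n)$ has a bound independent of $n$ is an $F_\sigma$ subgroup. The elements with a given bound $c$ form a narrow set, since on any $(c+1)$-dimensional subspace of $V_n$ each of them sends a nonzero vector into $V_n$. On the other hand, $G$ contains every permutation $(m_1\ m_2)(m_3\ m_4)\cdots$ with $m_1<m_2<\cdots$, so the diagonal argument of Lemma~\ref{invariants} shows that it is not $\sigma$-bounded. Hence $P\prec G\prec\GL(V)$.

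Finally, the assumption that $k$ is finite cannot be weakened at all.

\begin{proposition}\label{infinite}
If $k$ is infinite, then $\GL(V)$ has $2^{\aleph_0}$ closed subgroups that are pairwise incomparable under $\preq$.
\end{proposition}

\begin{proof}
For an additive subgroup $A\subseteq k$, let $G_A$ be the closed group of all $\tau_{12}(x)$, where $x\in D$ has entries in $A$. We claim that if $G_{A'}\preq G_A$, then $A'\subseteq f(A^r)$ for some polynomial $f$ over $k$, in some number $r$ of variables. Indeed, for finite $U$ the group $\langle G_A\cup U\rangle$ is a union of countably many sets $X_n$, each of the form $g_0G_Ag_1\cdots G_Ag_l$. By row-finiteness, the $(3n-2,3n-1)$ entries of the members of $X_n$ lie in $f_n(A^{r_n})$ for some polynomial $f_n$. If each of these sets omits some $\lambda_n\in A'$, then $\tau_{12}(\mathrm{diag}(\lambda_n))$ lies in no $X_n$. This proves the claim.

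Next, we find $\alpha_1,\alpha_2,\ldots\in k$ such that, for each polynomial $f$ and all large $n$, the element $\alpha_n$ is not a value of $f$ on the additive group generated by the $\alpha_m$ with $m\neq n$.

Suppose that $k$ contains $K=\mathbb Q$ or $K=\mathbb F_p(t)$. Let the $\alpha_n$ be the inverses of pairwise nonassociate primes of $\mathbb Z$ or $\mathbb F_p[t]$. Applying a $K$-linear retraction $k\to K$, we may assume that $f$ has coefficients in $K$. For large $n$, these coefficients and all $\alpha_m$ $(m\neq n)$ are integral at the $n$th prime, while $\alpha_n$ is not.

Otherwise $k$ is an infinite algebraic extension of some $\mathbb F_p$. Choose $\alpha_n$ of degree greater than $n$ over $k_{n-1}=\mathbb F_p(\alpha_1,\dots,\alpha_{n-1})$. For large $n$, each value in question is a polynomial of degree at most $n$ in $\alpha_{n+1},\alpha_{n+2},\dots$ over $k_{n-1}$. It cannot equal $\alpha_n$, because the monomials in $\alpha_n,\alpha_{n+1},\dots$ with exponents at most $n$ are linearly independent over $k_{n-1}$.

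For $\Sigma\subseteq\Zp$, let $A(\Sigma)$ be the additive group generated by the $\alpha_n$ with $n\in\Sigma$. By the above, $G_{A(\Sigma')}\preq G_{A(\Sigma)}$ forces $\Sigma'\setminus\Sigma$ to be finite. Now let $\Sigma$ range over $2^{\aleph_0}$ infinite sets with pairwise finite intersections.
\end{proof}

\end{document}
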